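\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\rank}{rank}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\al}{\widetilde{\alpha}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
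\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\llb}{{[\![}}
\newcommand{\rrb}{{]\!]}}

\begin{document}
\title[Desingularization preserving higher Du Bois singularities]{Desingularization preserving higher Du Bois singularities: the exact range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the singularities of a complex variety can be resolved without touching its \emph{$k$-Du Bois} local complete intersection points, $k\geq 1$. In dimension $n\leq 2k+2$ this can always be done, so that every $k$-Du Bois local complete intersection has a compactification of the same kind. In every dimension $n \geq 2k+3$ both assertions are false, even if Deligne--Mumford stacks are allowed. We also construct, for every $k$, a complete intersection with $k$-rational singularities such that the scheme of $5$-jets of any compactification has excess dimension. No compactification of this variety is Mather--Jacobian log canonical, and none is a Du Bois local complete intersection.
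\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
This article concerns partial desingularization for the higher Du Bois singularities of local complete intersections (lci). Given a variety $X$, we ask for a proper birational morphism $X'\to X$, where $X'$ is $k$-Du Bois, which is an isomorphism over the $k$-Du Bois locus of $X$. In particular, we ask whether a $k$-Du Bois variety has a $k$-Du Bois compactification. Our main result (Theorem \ref{thm:main}) says that, for $k\geq1$, the answer is yes precisely in dimensions $\leq 2k+2$. The failure in higher dimensions is not repaired by asking for less at the boundary: singularities that are $k$-rational for an arbitrarily large $k$ can force non-Du Bois points on every lci compactification (Theorem \ref{thm:jets}). Varieties are reduced and irreducible, over $\IC$. A \emph{compactification} of $U$ is a complete variety (or, where we say so, a proper Deligne--Mumford stack) in which $U$ is open and dense.

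For the general problem of partial desingularization, see \cite{BM} and \cite{Ko2}. The compactification question has a positive answer for quasi-projective varieties with canonical \cite{BCHM} or log canonical \cite{HX} singularities, and for normal crossings singularities if stacks are allowed \cite{AT}, \cite{BB}, \cite{Wl}. For higher Du Bois singularities, it arises when a local statement is to be deduced from the Hodge theory of projective varieties. It is immediate for isolated singularities, and is used in this form by Popa, Shen and Vo \cite{PSV}; in the non-isolated case, the passage to a projective variety is one of the obstacles that Kov\'acs has to circumvent in \cite{Kov}. We know of no earlier answer, positive or negative, for non-isolated singularities and $k\geq 1$.

\begin{definition}[\cite{FL}, \cite{JKSY}, \cite{MOPW}]\label{def:kDB}
Let $X$ be an lci variety of dimension $n$, with Du Bois complexes $\underline{\Omega}^p_X$. Then $X$ is \emph{$k$-Du Bois} (respectively, \emph{$k$-rational}) if the natural morphism
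\[
\Omega^p_X\to\underline{\Omega}^p_X \qquad \bigl(\text{respectively, } \Omega^p_X\to R\mathcal{H}om(\underline{\Omega}^{n-p}_X,\omega_X)\bigr)
\]
is an isomorphism for all $p\leq k$. \emph{In this article, both terms include the lci condition.}
\end{definition}

These conditions are open and \'etale-local, so they also make sense for Deligne--Mumford stacks. For $k=0$, we recover Du Bois and rational lci singularities. Both conditions are detected by the minimal exponent; see Section \ref{sec:exp}.

\begin{example}\label{ex:normalforms}
Let $n=2k+2$. The two hypersurfaces
\begin{equation}\label{eq:normalforms}
\xi_1^2+\cdots+\xi_{n-1}^2+t^{\varepsilon}\xi_n^2=0,\qquad \varepsilon\in\{0,1\},
\end{equation}
in $\IA^{n+1}_{t,\xi}$ are $k$-Du Bois, and their singular locus is the $t$-axis. For $k=0$, they are the double normal crossing and the pinch point.
\end{example}

\begin{theorem}\label{thm:main}\leavevmode
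\begin{enumerate}
\item Let $k\geq1$, and let $X$ be a variety of dimension $n\leq 2k+2$. Then there is a composite of blowings-up $\sigma\colon X'\to X$ such that $X'$ is $k$-Du Bois and $\sigma$ is an isomorphism over the $k$-Du Bois locus of $X$.
\item Suppose that $k\geq 1$ and $n\geq 2k+3$, or that $k=0$ and $n\geq4$. Then there is an affine $k$-Du Bois variety of dimension $n$ which has no $k$-Du Bois compactification, even as a Deligne--Mumford stack.
\end{enumerate}
\end{theorem}

\begin{remarks}\label{rem:main}
(1) By Nagata's theorem, part (1) provides $k$-Du Bois compactifications in dimension $\leq 2k+2$, and part (2) shows that the conclusion of (1) fails in all higher dimensions. In particular, weighted blowings-up do not help here, in contrast to the case of normal crossings.
\smallskip

\noindent
(2) In part (1), the only singularities of $X'$ outside the original $k$-Du Bois locus are finitely many points of the form \eqref{eq:normalforms}.
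\smallskip

\noindent
(3) We do not treat $k=0$, $n\leq 3$. We also make no claim about compactifications that are not lci but are $k$-Du Bois in the more general sense of \cite{SVV}.
\end{remarks}

The following variety gives Theorem \ref{thm:main}(2) in the critical dimension.

\begin{example}\label{ex:pencil}
Let $k\geq 1$ and $N=2k+4$. Set $\lambda_i=i\,t^5$ for $i=1,2,3$, and $\lambda_i=i$ for $i=4,\ldots,N$. Let $C\subset\IA^1_t$ be the open set where the $\lambda_i$ are distinct. Then
\[
U:=\Bigl(\ \sum_{i=1}^N x_i^2=\sum_{i=1}^N\lambda_ix_i^2=0\Bigr)\subset C\times\IA^N
\]
is $k$-Du Bois of dimension $2k+3$, and has no $k$-Du Bois compactification.
\end{example}

Example \ref{ex:pencil} lies exactly at the threshold of the $k$-Du Bois condition. Our second theorem gives examples that are arbitrarily far from the threshold, and it applies to all compactifications, lci or not. Let $J_m(X)$ denote the scheme of $m$-jets of $X$. If $X$ is an lci variety of dimension $n$ with rational singularities, then every $J_m(X)$ is irreducible, of dimension $(m+1)n$ \cite{Mu1}.

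\begin{theorem}\label{thm:jets}
Let $k\geq0$ and $n\geq 13k+174$. Then there is an affine $k$-rational variety $U$ of dimension $n$, singular along a smooth curve, such that
\[
\dim J_5(X)>6n
\]
for every complete variety $X$ containing $U$ as a dense open subset. In particular, no such $X$ is Mather--Jacobian log canonical, and no such $X$ is a Du Bois local complete intersection.
\end{theorem}

For Mather--Jacobian singularities, see \cite{dFD}, \cite{EI}. The variety $U$ of Theorem \ref{thm:jets} has an lci compactification, and it also has a compactification with canonical singularities (Remark \ref{rem:separately}). It is only the combination that is impossible. We have not tried to optimize the bound on $n$.

The proof of Theorem \ref{thm:main}(2) has two parts. In Section \ref{sec:residue}, we bound the zeros and poles of a residue form along a nondegenerate critical locus. In Section \ref{sec:disc}, we deduce that a $k$-Du Bois limit of cones over intersections of quadrics determines a log canonical model of their discriminant, and we show that no such model exists in our examples. Theorem \ref{thm:main}(1) is proved in Section \ref{sec:clean}, and Theorem \ref{thm:jets} in Section \ref{sec:jets}. These last two sections depend only on Section \ref{sec:exp}.

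\section{The minimal exponent}\label{sec:exp}
Let $G\neq 0$ be a regular function on a smooth variety. Its \emph{minimal exponent} $\al(G)$ is the negative of the largest root of $b_G(s)/(s+1)$, where $b_G$ is the Bernstein--Sato polynomial. It is the minimum of the local exponents $\al_a(G)$, $G(a)=0$, which are analytic invariants of the hypersurface germs.

Let $X$ be a subscheme of pure codimension $c$ of a smooth variety $M$, defined by $f_1,\ldots,f_c$. Set
\begin{equation}\label{eq:G}
G:=y_1f_1+\cdots+y_cf_c\quad\text{on}\quad M\times(\IA^c\setminus 0),\qquad \al(M,X):=\al(G).
\end{equation}
By \cite[Thm.\,1.1]{CDMO}, this is the minimal exponent of $X$ as defined there; if $c=1$, it equals $\al(f_1)$. We will use the following known results.

\begin{proposition}\label{prop:facts}\leavevmode
\begin{enumerate}
\item $X$ is $k$-Du Bois if and only if $\al(M,X)\geq c+k$, and $k$-rational if and only if $\al(M,X)>c+k$. Moreover, $\lct(M,X)=\min\{\al(M,X),c\}$.
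\item If $Z=(G=0)$ is a reduced hypersurface and $0\leq p\leq \al(G)-1$, then the Hodge filtration satisfies $F_p\,\cO(*Z)=\cO((p+1)Z)$.
\item Consider a log resolution of a reduced hypersurface $Z=(G=0)$ which is an isomorphism outside $Z$, and on which the strict transform of $Z$ is smooth. If the exceptional divisors have coefficients $a_i$ in the total transform and $b_i$ in the relative canonical divisor, then $\al(G)\geq\min_i (b_i+1)/a_i$.
\item If the ideal of $X$ lies in $\mathfrak m_a^d$, where $d\geq2$, then $\al_a(M,X)\leq (\dim M)/d$.
\item If $M\to T$ is smooth and the fibres $X_t\subset M_t$ have pure codimension $c$, then $\al_a(M_t,X_t)=\al_a(M,X)$, for general $t$ and all $a\in X_t$.
\item If $f$ and $g$ are nonzero functions in disjoint sets of variables, vanishing at $0$, then $\al_0(f+g)=\al_0(f)+\al_0(g)$.
\end{enumerate}
\end{proposition}

For (1), see \cite[Sect.\,1 and Thm.\,1.3]{CDMO}, \cite[Thm.\,F]{MP2} and \cite[Thm.\,1.1]{CDM}. For (2) and (3), see \cite{Sa3} and \cite[Cors.\,C,\,D]{MP1}. Assertions (4) and (5) are in \cite[Thm.\,1.2]{CDMO}, and (6) is \cite[Thm.\,0.8]{Sa2}.

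Both $\xi^2$ and $t\xi^2$ have log canonical threshold $1/2$, and therefore minimal exponent $1/2$. By (6), the hypersurfaces \eqref{eq:normalforms} have minimal exponent $k+1$, so they are $k$-Du Bois, as claimed in Example \ref{ex:normalforms}.

\begin{definition}\label{def:family}
Let $S$ be a smooth variety. Let $q_1,\ldots,q_r$ be quadratic forms in $x_1,\ldots,x_N$ with coefficients in $\cO(S)$, where $r\geq 2$ and $N\geq r+2$. Suppose that they define a smooth complete intersection of codimension $r$ in $\IP^{N-1}$, at every point of $S$. We call
\[
U:=(q_1=\cdots=q_r=0)\subset S\times\IA^N
\]
a \emph{family of cones of type $(r,N)$}. Its \emph{discriminant} is the form $\delta(y):=\det\bigl(\sum y_jq_j\bigr)$, of degree $N$ in $y_1,\ldots,y_r$.
\end{definition}

Such a family $U$ is an lci variety, and $\Sing U=S\times 0$.

\begin{lemma}\label{lem:cones}
A family of cones of type $(r,N)$ is $k$-Du Bois if $N\geq 2(r+k)$, and $k$-rational if $N>2(r+k)$.
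\end{lemma}

\begin{proof}
The equation $\sum y_jq_j=0$ defines a smooth hypersurface in $S\times\IP^{N-1}\times(\IA^r\setminus0)$. Therefore, blowing up $(x=0)$ gives a log resolution of $G=\sum y_jq_j$, with smooth strict transform and with $a_1=2$, $b_1=N-1$. Apply Proposition \ref{prop:facts}(3) and (1).
\end{proof}

\section{Residue along a nondegenerate critical locus}\label{sec:residue}
Let $P$ be a smooth variety with a nowhere vanishing top form $\vol$, and let $G$ be a regular function on $P$ with reduced zero divisor $Z$. Let $\beta\geq2$ be an integer. Throughout this section, $\Sigma$ denotes a smooth irreducible open subset of $\Sing Z$, of codimension $2\beta$ in $P$, at every point of which the Hessian of $G$ has rank $2\beta$.

\begin{definition}\label{def:residue}
The Hessian is a nondegenerate form on the normal bundle of $\Sigma$, so its determinant trivializes the square of the determinant of the conormal bundle. Dividing $\vol^{\otimes2}$ by it, we get a nowhere vanishing section $\eta$ of $\omega_\Sigma^{\otimes2}$, which we call the \emph{residue form}. If $(u,z)$, $z=(z_1,\ldots,z_{2\beta})$, are local coordinates on $P$ such that $u$ restricts to coordinates on $\Sigma$, and $\vol=\varphi\,du\wedge dz$, then
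\begin{equation}\label{eq:eta}
\eta=\frac{\varphi^2\,(du)^{\otimes2}}{\det G_{zz}}\bigg|_{\Sigma},\qquad G_{zz}:=\Bigl(\frac{\partial^2G}{\partial z_i\partial z_j}\Bigr).
\end{equation}
\end{definition}

In the next two lemmas, $Y$ is a smooth variety, $\pi\colon Y\to P$ is a morphism which maps $Y$ birationally to the closure of $\Sigma$, and $E$ is a prime divisor on $Y$. We regard $\eta$ as a rational section of $\omega_Y^{\otimes2}$. The lemmas are an explicit counterpart, for this special situation, of Kawamata's subadjunction \cite{Ka}. The analogy between log canonical centres and centres of the minimal exponent, studied by means of the lowest Hodge piece, is due to Schnell and Yang \cite{SY} and Park \cite{Pa}.

\begin{lemma}\label{lem:effective}
If $\dim\pi(E)=\dim E$, then $\ord_E\eta\leq0$.
\end{lemma}

\begin{proof}
We work analytically at a general point of $E$, where $\pi|_E$ is an immersion. Choose coordinates $(u',w)$ on $P$ in which the image of the germ of $E$ is $(w=0)$. Let $\mu$ be the least order along $E$ of the components of $w$; say $\mu=\ord_Ew_1$. Write $w=(w_1,z)$. Then $Y$ has coordinates $(u',s)$ in which $E=(s=0)$ and
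\[
\pi(u',s)=(u',\,s^\mu,\,z(u',s)),\qquad z(u',s)=O(s^\mu).
\]
By \eqref{eq:eta} with $u=(u',w_1)$,
\begin{equation}\label{eq:ordeta}
\ord_E\eta=2(\mu-1)-\ord_E\det H,\qquad H:=G_{zz}\circ\pi .
\end{equation}
We can therefore assume that $\mu>1$. Let $\zeta\neq1$ be a $\mu$th root of unity, fix a general $u'$, and set $v(s):=z(u',\zeta s)-z(u',s)$. Since $\pi$ is generically injective, $v\neq0$. Its order $\nu$ is at least $\mu$.

Both $G$ and $dG$ vanish at the two points $\pi(u',s)$ and $\pi(u',\zeta s)$, which have the same $u$-coordinates. Expanding $\partial G/\partial z$ at the first point, we get $Hv=O(s^{2\nu})$. Now consider
\[
g(\lambda):=G(u',s^\mu,z(u',s)+\lambda v)=g_2\lambda^2+g_3\lambda^3+O(s^{4\nu}).
\]
Since $g(1)=g'(1)=0$, both $g_2+g_3$ and $2g_2+3g_3$ are $O(s^{4\nu})$. Hence $v^THv=2g_2=O(s^{4\nu})$.

Complete $s^{-\nu}v$ to a basis of $\IC\{s\}^{2\beta}$. In this basis, the first row and column of the symmetric form $H$ are divisible by $s^\nu$, and their common entry is divisible by $s^{2\nu}$. So $\ord_E\det H\geq2\nu\geq2\mu$, and the lemma follows from \eqref{eq:ordeta}.
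\end{proof}

\begin{lemma}\label{lem:log}
If $\al(G)\geq\beta$, then $\ord_E\eta\geq-2$.
\end{lemma}

\begin{proof}
We use mixed Hodge modules \cite{Sa1}, written as right $D$-modules. Recall that their morphisms are strict for the Hodge filtration, and that filtered direct images under projective morphisms are strict \cite[Thm.\,2.14]{Sa1}. The latter implies that, if $p$ is the least index with $F_p\cM'\neq 0$, then $F_p\,\mathcal H^0\rho_+\cM'=\rho_*F_p\cM'$ for a projective morphism $\rho$.

Let $\cM:=\omega_P(*Z)$, Tate twisted so that $F_p\cM=\omega_P\otimes F_p\,\cO(*Z)$. By Proposition \ref{prop:facts}(2),
\begin{equation}\label{eq:F}
F_{\beta-2}\cM=\omega_P((\beta-1)Z),\qquad F_{\beta-1}\cM=\omega_P(\beta Z).
\end{equation}
Let $P^\circ:=P\setminus(\Sing Z\setminus\Sigma)$, with the closed and open inclusions $i\colon\Sigma\to P^\circ$ and $j\colon P^\circ\to P$. The largest quotient of $\cM|_{P^\circ}$ supported on $\Sigma$ is the mixed Hodge module $\cN:=i_*\mathcal H^0i^*(\cM|_{P^\circ})$.
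\smallskip

\noindent
\textbf{A.} We first compute $\cN$. Near a point of $\Sigma$, there are analytic coordinates $(u,z)$ in which $G=q(z):=\sum z_i^2$. Then $\cM$ is the exterior product of $\omega_\Sigma$ with $\omega_{\IC^{2\beta}}(*q)$. The complement of $(q=0)$ in $\IC^{2\beta}$ is homotopy equivalent to its subset
\[
\Gamma:=\{e^{\sqrt{-1}\theta}x:\ \theta\in\mathbb R,\ x\in S^{2\beta-1}\subset\mathbb R^{2\beta}\},
\]
which is a closed connected orientable manifold of dimension $2\beta$. So its cohomology in degree $2\beta$ is one-dimensional. This means that the largest quotient of $\omega_{\IC^{2\beta}}(*q)$ supported at $0$ is a single copy of the module of finite-order functionals on $\cO_{\IC^{2\beta},0}$.

Consider the map
\[
\psi\longmapsto\Bigl(h\mapsto\int_{\epsilon\Gamma}h\,\psi\Bigr),\qquad 0<\epsilon\ll1 .
\]
It is $D$-linear, by Stokes's theorem. For $\psi=dz/q^m$, rotation in $\theta$ shows that only the terms of degree $2m-2\beta$ of $h$ contribute. The functional is therefore of finite order, and is zero if $m<\beta$. If $m=\beta$, it is a nonzero multiple of $h\mapsto h(0)$, because $dz/q^\beta$ restricts to a constant multiple of a volume form on $\Gamma$. So this map is the quotient map.

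It follows from \eqref{eq:F} that $\cN$ is the direct image of $\omega_\Sigma\otimes\cL$, where $\cL$ underlies a variation of Hodge structure of rank one, and that
\[
F_{\beta-2}\cN=0,\qquad F_{\beta-1}\cN=\omega_\Sigma\otimes\cL .
\]
By \eqref{eq:eta}, the image of $\vol/G^\beta$ in $\cN$ is locally $\sqrt\eta\otimes l$, with $l$ a nonzero flat section of $\cL$. Let $\Sigma'\to\Sigma$ be the connected \'etale cover, of degree $1$ or $2$, on which $\sqrt\eta$ becomes single-valued. Then $l$ is single-valued on $\Sigma'$, so the pull-back of $\cL$ is a constant Tate structure.
\smallskip

\noindent
\textbf{B.} Write $\Sigma'=Y'\setminus D$, where $Y'$ is smooth, $D$ is a simple normal crossings divisor, and $\Sigma'\to P$ extends to a projective morphism $\rho\colon Y'\to P$. Let $\rho^\circ\colon\Sigma'\to P^\circ$ be the induced finite morphism. By A, we have morphisms of mixed Hodge modules
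\[
\cM|_{P^\circ}\longrightarrow\cN\longrightarrow\rho^\circ_+\,\omega_{\Sigma'},
\]
where $\omega_{\Sigma'}$ is Tate twisted so that its Hodge filtration begins at $\beta-1$. The composite takes $\vol/G^\beta$ to a nonzero constant multiple of $\sqrt\eta$. By adjunction, it extends to a morphism
\[
\cM\longrightarrow\mathcal H^0j_*\rho^\circ_+\,\omega_{\Sigma'}=\mathcal H^0\rho_+\,\omega_{Y'}(*D).
\]
The lowest Hodge piece of $\omega_{Y'}(*D)$ is $F_{\beta-1}=\omega_{Y'}(D)$. Since $\vol/G^\beta$ is a section of $F_{\beta-1}\cM$, its image is a section of $\rho_*\omega_{Y'}(D)$. In other words, $\sqrt\eta$ is a logarithmic form on $(Y',D)$.

Let $E'$ be a divisorial valuation of $\IC(\Sigma')$ lying over $E$, with ramification index $e$. It has a centre on $P$, and hence on $Y'$. Therefore $\ord_{E'}\sqrt\eta\geq-1$, and
\[
e\,(\ord_E\eta+2)=\ord_{E'}\eta+2\geq0 . \qedhere
\]
\end{proof}

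\section{The discriminant as an obstruction to compactification}\label{sec:disc}
In this section we prove Theorem \ref{thm:main}(2). A compactification of a family of cones need not itself be a family of cones. Its embedding dimension at the boundary is not bounded, and the closure of $S\times0$ is not known to be smooth. The following proposition makes no assumption on any of these points.

\begin{proposition}[Log canonical model of the discriminant]\label{prop:disc}
Let $U\subset S\times\IA^N$ be a family of cones of type $(r,N)$, where $N=2(r+k)$, whose discriminant $\delta$ is nonzero and squarefree over $\IC(S)$. Let $X$ be a $k$-Du Bois scheme of finite type, and let $U_1\subset X$ be a dense open subset with an \'etale morphism to $U$. Let $S_1$ be a component of the inverse image of $S\times0$, and let $\overline S$ be the normalization of its closure in $X$.

Suppose that $R$ is the local ring of $\overline S$ at a point of codimension one, with fraction field $K$. Then there is $g\in GL_r(K)$ such that the pair
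\begin{equation}\label{eq:pair}
\bigl(\IP^{r-1}_R,\ \tfrac12(\delta'=0)\bigr)
\end{equation}
is log canonical, where $\delta'\in R[y']$ is a primitive scalar multiple of $\delta(gy')$.
\end{proposition}

\begin{proof}
Let $n=\dim U$. Near the image of the closed point of $\Spec R$, we can assume that $X$ is defined by $f_1,\ldots,f_c$ in a smooth variety $M$ of dimension $n+c$ with trivial canonical bundle. Let $P:=M\times(\IA^c\setminus0)$, and define $G$ by \eqref{eq:G}. Then $\al(G)\geq\beta:=c+k$. The singular locus of $Z=(G=0)$ consists of the points $(a,y)$ such that $a\in X$ and $y$ is a nonzero element of
\[
\cK_a:=\Bigl\{y\in\IC^c:\ \sum y_i\,df_i(a)=0\Bigr\}.
\]

Let $a\in S_1$. Then $X$ has embedding dimension $n+r$ at $a$, so the $df_i(a)$ have rank $c-r$, and $\dim\cK_a=r$. In particular $c\geq2$, so $Z$ is reduced. For $y\in\cK_a$, let $H_y$ be the quadratic part of $\sum y_if_i$ at $a$, restricted to $T_aX$. The $H_y$ make up the degree two part of the ideal of the tangent cone of $X$ at $a$, which has basis $q_1,\ldots,q_r$. Thus $y\mapsto H_y$ identifies the vector bundle $\cK$ on $S_1$ with the trivial bundle with basis $q_1,\ldots,q_r$, and $\delta$ becomes a function on $\cK$.

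The Hessian of $G$ at $(a,y)$ has the block form
\[
\begin{pmatrix}\sum y_i\,d^2f_i(a)& df(a)^T\\ df(a)&0\end{pmatrix},
\]
so its rank is $2(c-r)+\rank H_y$. This rank is $2\beta$ if $\delta(y)\neq0$, and is smaller otherwise. The codimension of $\cK\setminus0$ in $P$ is
\[
(n+2c)-(\dim S+r)=2(c-r)+N=2\beta .
\]
So $\Sigma:=\cK\setminus(\delta=0)$ satisfies the assumptions of Section \ref{sec:residue}. Let $\eta$ be its residue form.

Since $R$ is a discrete valuation ring, $\cK$ extends to a trivial subbundle of $T\times\IA^c$, over some smooth open neighbourhood $T$ in $\overline S$ of the given point. A basis of this subbundle determines $g\in GL_r(K)$ and a quasi-finite morphism
\[
\pi\colon Y:=T\times(\IA^r_{y'}\setminus0)\longrightarrow P,
\]
which maps $Y$ birationally to the closure of $\Sigma$. After shrinking $T$, the divisor $(\delta'=0)$ on $Y$ is reduced, and each of its components dominates $T$.

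Set $B:=-\frac12\operatorname{div}_Y(\eta)$. The log discrepancy of a divisor $E$ over $Y$ with respect to $(Y,B)$ is $1+\frac12\ord_E\eta$. So $(Y,B)$ is log canonical, by Lemma \ref{lem:log}. Moreover, $B\geq0$, by Lemma \ref{lem:effective}. At the generic point of a component of $(\delta'=0)$, the morphism $\pi$ is an isomorphism to the smooth variety $\cK\setminus 0$. We can therefore take $u$ in \eqref{eq:eta} to be coordinates on $Y$ there, while $\det G_{zz}$ vanishes on this component. Hence $\eta$ has a pole along it, and $B\geq\frac12(\delta'=0)$. It follows that $(Y,\frac12(\delta'=0))$ is log canonical, and so is \eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We will use families of cones $U$ of type $(r,2(r+k))$ over $S=C\times\IA^m$, where $C$ is open in $\IA^1_t\setminus0$, $m\geq0$, and the equations depend only on $t$. Such a variety $U$ is affine, and is $k$-Du Bois by Lemma \ref{lem:cones}.

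Suppose that $U$ is open and dense in a proper $k$-Du Bois Deligne--Mumford stack $\cX$. The normalization of the closure of $S\times0$ is normal and proper, so the nonconstant rational function $t$ vanishes along one of its prime divisors. Take an affine \'etale chart $X$ of $\cX$ covering the image of the generic point of this divisor. We obtain a ring $R$ as in Proposition \ref{prop:disc}, with
\[
e:=\ord_Rt\geq1 .
\]
Let $\tau$ be a uniformizer of $R$. In each of two cases, we will show that \eqref{eq:pair} is not log canonical for any $g$.
\smallskip

\noindent
\textbf{Case 1.} $k\geq1$. Take the product of Example \ref{ex:pencil} with $\IA^m$; it has dimension $2k+3+m$. Here $r=2$ and $\delta=\prod_i(y_1+\lambda_iy_2)$. So $\delta'$ is a product of primitive linear forms $L_1,\ldots,L_N$ over $R$. Set $d_{ij}:=\ord_R\det(L_i,L_j)\geq0$. Let $i\neq j$ be in $\{1,2,3\}$, and $i'\neq j'$ in $\{4,5,6\}$. By invariance of the cross-ratio,
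\[
d_{ij}+d_{i'j'}-d_{ii'}-d_{jj'}
=\ord_R\frac{(\lambda_i-\lambda_j)(\lambda_{i'}-\lambda_{j'})}{(\lambda_i-\lambda_{i'})(\lambda_j-\lambda_{j'})}=5e .
\]
Thus $d_{ij}+d_{i'j'}\geq5$. Either all three $d_{ij}$ are $\geq3$, or one of them is $\leq2$ and then all three $d_{i'j'}$ are $\geq3$. In both situations, three of the sections $(L_i=0)$ of $\IP^1_R$ agree modulo $\tau^3$.

Choose an affine coordinate $w$ on $\IP^1_R$ that vanishes on one of these three sections. The monomial valuation with weights $(1,3)$ in $(\tau,w)$ takes a value $\geq9$ on $\delta'$. Its log discrepancy with respect to \eqref{eq:pair} is at most $4-9/2<0$.
\smallskip

\noindent
\textbf{Case 2.} $k=0$. We take $r=3$ and $N=6$, so that $\dim U=4+m$. We let the discriminant degenerate to a triple conic, the exceptional sextic of Shah's moduli space \cite{Sh}. Let $A_0(y)$ be block diagonal, with three blocks
$\left(\begin{smallmatrix}y_1&y_2\\y_2&y_3\end{smallmatrix}\right)$,
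each of determinant $p:=y_1y_3-y_2^2$. Let $A_1(y)$ be diagonal, with six general linear forms as entries. Define $\sum y_jq_j$ to be the form with matrix $A_0+t^3A_1$. The net $A_1$ has smooth base locus of codimension $3$ and squarefree discriminant, so the same is true of our net for $t$ in a dense open set $C$.

We have $\delta\equiv p^3$ modulo $\tau$. Where $y_1\neq0$, each block of $A_0$ is congruent to $\mathrm{diag}(y_1,p/y_1)$, so $\delta\in(p,t^3)^3$ there. Let $E$ be the monomial valuation with weights $(1,3e)$ in $(\tau,p/y_1^2)$, at the generic point of the conic in the special fibre of $\IP^2_R$, with coordinates $y$. Its log discrepancy with respect to $\frac12(\delta=0)$ is at most $1+3e-9e/2<0$.

Now write $\delta(gy')=\tau^a\delta'(y')$. The conic $p$ is semistable for $SL_3$, and hence so is $p^3$. So there is a homogeneous invariant $\Phi$ of ternary sextics, of some degree $d>0$, such that $\Phi(\delta)$ is a unit of $R$. From $\tau^{ad}\Phi(\delta')=(\det g)^{2d}\Phi(\delta)$, we get
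\begin{equation}\label{eq:semistable}
a\leq2\ord_R\det g .
\end{equation}
Let $\theta$ generate the canonical module of $R$, and set
\[
\Omega(y):=y_1\,dy_2\wedge dy_3-y_2\,dy_1\wedge dy_3+y_3\,dy_1\wedge dy_2 .
\]
The log discrepancies of $E$ with respect to $\frac12(\delta=0)$ and with respect to \eqref{eq:pair} are $1+\frac12\ord_E\psi$ and $1+\frac12\ord_E\psi'$, where
\[
\psi:=\frac{(\theta\wedge\Omega(y))^{\otimes2}}{\delta(y)},\qquad
\psi':=\frac{(\theta\wedge\Omega(y'))^{\otimes2}}{\delta'(y')}=\frac{\tau^a}{(\det g)^2}\,\psi .
\]
By \eqref{eq:semistable}, the second is at most the first, so it is negative.
\end{proof}

\section{Cleaning, and desingularization in dimension at most \texorpdfstring{$2k+2$}{2k+2}}\label{sec:clean}
Here we prove Theorem \ref{thm:main}(1). The argument is a higher-dimensional analogue of the reduction of a double curve to normal crossings and pinch points \cite{Ko2}. As in the cleaning procedure of Bierstone and Milman \cite{BM}, we blow up inside an exceptional divisor in order to remove exceptional factors from a local equation.

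\begin{lemma}\label{lem:generic}
Let $U$ be a $k$-Du Bois variety of dimension $n\leq2k+2$, where $k\geq1$. Then $\dim\Sing U\leq1$. If $C$ is a one-dimensional component of $\Sing U$, then $n=2k+2$, and the tangent cone of $U$ at the generic point of $C$ is defined by a nondegenerate quadratic form in $n$ variables.
\end{lemma}

The bound on the dimension is known \cite{MP2}; the proof below gives it along the way.

\begin{proof}
Let $C$ be any component of $\Sing U$, of dimension $d$, and let $a$ be a general point of $C$. Embed $U$ locally in a smooth variety, and take a smooth morphism from the latter to $\IA^d$ which is \'etale on $C$. By generic flatness, generic smoothness and Proposition \ref{prop:facts}(5), the fibre $V$ of $U$ through $a$ is $k$-Du Bois of dimension $n-d$, with an isolated singularity at $a$.

Let $c\geq1$ be the codimension of $V$ in a minimal embedding at $a$. By Proposition \ref{prop:facts}(1) and (4), $c+k\leq(n-d+c)/2$; that is, $n-d\geq2k+c$. So $d\leq1$, and $d=1$ forces $n=2k+2$ and $c=1$.

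In the latter case, let $\rho$ be the rank of the Hessian of an equation of $V$. The splitting lemma and Proposition \ref{prop:facts}(4) and (6) give $k+1\leq\rho/2+(n-\rho)/3$, so $\rho=n$. Therefore, $U$ is a hypersurface at $a$, singular along the smooth curve $C$, with nondegenerate transverse Hessian.
\end{proof}

\begin{lemma}[Cleaning]\label{lem:clean}
Let $X$ be a variety of dimension $n\geq3$. Let $C\subset X$ be an irreducible curve, at the generic point of which the tangent cone of $X$ is defined by a nondegenerate quadratic form in $n$ variables. Let $a$ be a smooth point of $C$, and let $D$ be an effective Cartier divisor whose equation $t$ at $a$ restricts to a uniformizer of $C$.

Then there is a blowing-up $X'\to X$, with centre supported in $D$, such that $X'$ is formally isomorphic to one of the hypersurfaces \eqref{eq:normalforms} at the point $a'$ over $a$ of the strict transform of $C$.
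\end{lemma}

\begin{proof}
Set $R:=\IC\llb t\rrb$ and $K:=\IC(\!(t)\!)$. Let $x_1,\ldots,x_m$ generate the ideal of $C$ in $\cO_{X,a}$. Then $\widehat\cO_{X,a}=R\llb x\rrb/I$, where $I\subset(x)$. The initial forms with respect to $x$ of the elements of $I$ define, over $K$, the base change of the tangent cone at the generic point of $C$.

The group $K^*/K^{*2}$ is $\{1,t\}$, and the forms $t(\xi_1^2+\xi_2^2)$ and $\xi_1^2+\xi_2^2$ are both hyperbolic. So there is a basis $\xi_1,\ldots,\xi_m$ of $\sum Kx_i$ in which the initial forms generate the ideal $(q,\xi_{n+1},\ldots,\xi_m)$ of $K[x]$, where $q$ is the left side of \eqref{eq:normalforms}. For some $b$, therefore, $I$ contains elements
\[
t^bq+O(x^3)\qquad\text{and}\qquad t^b\xi_j+O(x^2),\quad j>n .
\]
Fix $w_0$ such that $x_i\in t^{-w_0}\sum R\xi_j$ for all $i$, and replace every $\xi_j$ by $t^{-w}\xi_j$, where $w\gg0$. The leading terms above become $t^{b+2w}q$ and $t^{b+w}\xi_j$. The remainders become divisible in $R\llb\xi\rrb$ by $t^{3(w-w_0)}$ and $t^{2(w-w_0)}$, respectively. Dividing by the leading powers of $t$, we get elements
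\begin{equation}\label{eq:g}
g\equiv q,\qquad g_j\equiv\xi_j\quad(j>n)\qquad \bmod\ t^2(\xi)^2R\llb\xi\rrb .
\end{equation}

Truncating coefficients, choose a basis $\xi'_1,\ldots,\xi'_m$ of $\sum R\xi_j$ consisting of linear forms in $x$ over $\IC[t,t^{-1}]$. For $v\gg0$, the ideal $(t^v,t^v\xi'_1,\ldots,t^v\xi'_m)$ of $\cO_{X,a}$ extends to an ideal sheaf cosupported in $D$. Let $X'$ be its blowing-up.

The $\xi'_j$ vanish on $C\setminus a$, so $a'$ lies in the chart $\Spec\cO_{X,a}[\xi']$, and its maximal ideal is generated by $t$ and the $\xi'_j$. Thus $\widehat\cO_{X',a'}$ is a quotient of $R\llb\xi\rrb$, of dimension $n$ and without $t$-torsion. It is therefore a quotient of
\[
A:=R\llb\xi\rrb/(g,g_{n+1},\ldots,g_m).
\]
Use the $g_j$ to eliminate $\xi_{n+1},\ldots,\xi_m$. By \eqref{eq:g}, $g$ becomes $\xi^T(\Delta+t^2H)\xi$, where $\Delta=\mathrm{diag}(1,\ldots,1,t^\varepsilon)$ and $H$ is a symmetric matrix of power series. The entries of $t^2\Delta^{-1}H$ are divisible by $t$, so the binomial series defines $\Theta:=(1+t^2\Delta^{-1}H)^{1/2}$. Since $\Theta^T\Delta=\Delta\Theta$, we have $g=q(\Theta\xi)$. Hence $A\cong R\llb\xi_1,\ldots,\xi_n\rrb/(q)$. This is an integral domain of dimension $n$, so $A=\widehat\cO_{X',a'}$.
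\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $U$ be the $k$-Du Bois locus of $X$. All centres will be disjoint from $U$. We keep the notation $X$ for the successive transforms, and write $W$ for the closure of $\Sing U$ in $X$. By Lemma \ref{lem:generic}, $\dim W\leq1$, so $W\setminus U$ is finite. If it is empty, we go directly to Step 3.
\smallskip

\noindent
\textbf{Step 1.} \emph{Make $W$ smooth outside $U$.} Blow up points of $W\setminus U$ until $W$ is smooth at all such points, and then blow up each of them once more. Now every $a\in W\setminus U$ lies on an exceptional Cartier divisor $D_a$ which is disjoint from $U$, and which meets $W$ only at $a$, transversely.
\smallskip

\noindent
\textbf{Step 2.} \emph{Clean.} By Lemma \ref{lem:generic}, we can apply Lemma \ref{lem:clean} to each $(a,D_a)$ in turn. As a result, $X$ is formally of the form \eqref{eq:normalforms} at every point of $W\setminus U$, and hence also \'etale-locally, by Artin approximation. So $X$ is $k$-Du Bois along $W$, and $\Sing X=W$ in a neighbourhood of $W$.
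\smallskip

\noindent
\textbf{Step 3.} \emph{Resolve the remaining singularities.} The set $\Sing X\setminus W$ is now closed in $X$, and disjoint from $U$. Hironaka's resolution of $X\setminus W$ has centres lying over this set, so it extends to a sequence of blowings-up of $X$. The result is smooth outside $W$, and is unchanged near $W$ and over $U$.
\end{proof}

\section{Jet schemes of compactifications}\label{sec:jets}
This section contains the proof of Theorem \ref{thm:jets}. We twist a cone over an intersection of many quadrics, in such a way that its reduction with respect to every lattice is very unstable. The idea of measuring an integral model by weights on its lattice goes back to Koll\'ar \cite{Ko1}.

Given $k$ and $n$ as in the theorem, set
\[
\ell:=n-k-2\geq12k+172,\qquad r:=\ell-k-1,\qquad h:=\lceil2\sqrt\ell\,\rceil .
\]
Let $a_1,\ldots,a_r$ and $b_1,\ldots,b_r$ be general quadratic forms on $\IC^\ell$, and define
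\begin{equation}\label{eq:U}
U:=\bigl(a_j(x)+t\,b_j(y)=0,\ j=1,\ldots,r\bigr)\subset(\IA^1_t\setminus0)\times\IA^\ell_x\times\IA^\ell_y .
\end{equation}
The fibres over $t\neq0$ are all isomorphic. By Bertini's theorem, $U$ is a family of cones of type $(r,2\ell)$. It has dimension $2\ell-r+1=n$, and is $k$-rational by Lemma \ref{lem:cones}.

For $u\in\IC^r$, write $a_u:=\sum u_ja_j$ and $b_u:=\sum u_jb_j$. We use the same notation for the associated bilinear forms. General forms have the following property.
\smallskip

\noindent
$(*)$\quad \emph{If $W\subset\IC^\ell$ is a subspace of dimension $h$, then the spaces $\{u: a_u|_W=0\}$ and $\{u:b_u|_W=0\}$ have dimension $<h$.}
\smallskip

\noindent
Indeed, the pairs of $h$-dimensional subspaces of $\IC^\ell$ and $\IC^r$ form a variety of dimension $<2h\ell$, while each pair imposes $h\cdot h(h+1)/2>2h\ell$ independent linear conditions on the $a_j$, or on the $b_j$.

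Let $R:=\IC\llb t\rrb$ and $K:=\IC(\!(t)\!)$. For $u\in K^r$, let $B_u$ denote the bilinear form $a_u(x,x')+t\,b_u(y,y')$ on $K^\ell\oplus K^\ell$.

\begin{lemma}\label{lem:lattice}
Let $\Lambda$ be an $R$-lattice in $K^\ell\oplus K^\ell$, and set $\cQ:=\{u\in K^r: B_u(\Lambda,\Lambda)\subset R\}$. Then there are a basis $e_1,\ldots,e_{2\ell}$ of $\Lambda$ and weights $\omega_i\in\{2,3,4\}$, such that
\begin{enumerate}
\item $\sum\omega_i\leq5\ell+4h$;
\item the map $u\mapsto\bigl(B_u(e_i,e_j)\bmod t\bigr)_{\omega_i+\omega_j<6}$ on $\cQ$ has image of dimension $\leq h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e=(x,y)\neq0$, set $w(e):=\min\{2\ord x,\ 2\ord y+1\}$. Define the \emph{leading term} $\bar e\in\IC^\ell\oplus\IC^\ell$ as $(t^{-j}x\bmod t,\,0)$ if $w(e)=2j$, and as $(0,\,t^{-j}y\bmod t)$ if $w(e)=2j+1$. For $u\in R^r$, we have
\begin{equation}\label{eq:B}
2\ord B_u(e,e')\geq w(e)+w(e').
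\end{equation}
Moreover, if $w(e)$ and $w(e')$ are both even (respectively, both odd), then the coefficient of $t^{(w(e)+w(e'))/2}$ in $B_u(e,e')$ is $a_{\bar u}(\bar e,\bar e')$ (respectively, $b_{\bar u}(\bar e,\bar e')$), where $\bar u=u\bmod t$.

The lattice $\Lambda$ has a basis whose leading terms are linearly independent. To see this, take any basis, choose a member $e_1$ with $w(e_1)$ minimal, and choose a coordinate in which $\bar e_1$ is nonzero. By minimality, we can make this coordinate of the other members zero, by subtracting $R$-multiples of $e_1$. Then repeat with the other members.

Fix such a basis, and write $w_i:=w(e_i)$. Exactly $\ell$ of the $w_i$ are even, and $\ell$ are odd. Let $\lambda$ be the least integer such that $h$ of the $w_i$ have the same parity and are $\leq\lambda$. Let $W$ be the span of the corresponding $h$ leading terms; it lies in one of the two summands $\IC^\ell$. Set
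\[
\omega_i:=4,\ 3,\ 2\qquad\text{according as}\qquad w_i<\lambda,\ \ w_i=\lambda,\ \ w_i>\lambda .
\]
Fewer than $2h$ indices have weight $4$, and at most $\ell$ have weight $3$. This gives (1).

Since $u\mapsto B_u$ is injective, $\cQ$ is a lattice in $K^r$. So there is a basis $u^1,\ldots,u^r$ of $R^r$ such that the $t^{-\nu_s}u^s$ form a basis of $\cQ$, for some integers $\nu_s$. By $(*)$, for all but at most $h$ values of $s$, the form $a_{\bar u^s}$ or $b_{\bar u^s}$ (according to the summand containing $W$) is nonzero on $W$. For such $s$, equality holds in \eqref{eq:B} with $u=u^s$ and two basis vectors, possibly equal, whose values of $w$ are $\leq\lambda$. Since $t^{-\nu_s}u^s\in\cQ$, it follows that $\nu_s\leq\lambda$.

If $\omega_i+\omega_j<6$, then $w_i+w_j>2\lambda$. So \eqref{eq:B} gives $t^{-\nu_s}B_{u^s}(e_i,e_j)\in tR$, for all the above $s$. This proves (2).
\end{proof}

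\begin{proof}[Proof of Theorem \ref{thm:jets}]
Let $X$ be a compactification of \eqref{eq:U}. The $K$-point $(t,0,0)$ of $U$ extends to a morphism $\gamma\colon\Spec R\to X$. Embed an affine neighbourhood of $\gamma(0)$ in $\IA^m$, with equations $f_1,\ldots,f_s$; we assume nothing about $m$ or $s$. For $c\in R^s$, set
\[
F_c(z):=\sum_i c_if_i(\gamma+z)\in R[z].
\]
The $F_c$ have no constant term. Their reductions $\bar F_c$ modulo $t$ form a vector space of equations that defines $X$, in coordinates $z$ centred at $\gamma(0)$.
\smallskip

\noindent
\textbf{Step 1.} \emph{Linear and quadratic terms.} Let $T\subset K^m$ be the tangent space of $X_K$ at $\gamma$. By \eqref{eq:U}, $T=K\partial_t\oplus K^\ell\oplus K^\ell$, and the quadrics in the ideal of the tangent cone are the forms $B_u$, $u\in K^r$, pulled back from $T/K\partial_t$.

Set $p:=m-2\ell-1$. The linear parts of the $F_c$ vanish on $T$, and form a free module of rank $p$. So $R^s=\Lambda'\oplus\Lambda''$, where $\Lambda''$ has rank $p$ and $F_c$ has no linear part for $c\in\Lambda'$. For $c\in\Lambda'$, the quadratic part of $F_c$ restricts on $T$ to one of the forms $B_u$.

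Let $\Lambda$ be the image of $T\cap R^m$ in $T/K\partial_t$, and apply Lemma \ref{lem:lattice} to it. Note that the elements $u$ just obtained belong to $\cQ$. Choose a basis of $R^m$ consisting of a generator of $K\partial_t\cap R^m$, lifts of $e_1,\ldots,e_{2\ell}$ to $T\cap R^m$, and $p$ further vectors. Give the corresponding coordinates $z_0,\ldots,z_{m-1}$ the weights
\[
\omega_0=2;\qquad \omega_1,\ldots,\omega_{2\ell};\qquad \omega_{2\ell+1}=\cdots=\omega_{m-1}=4 .
\]

\noindent
\textbf{Step 2.} \emph{Terms of weight less than $6$.} The linear part of $\bar F_c$ involves only the last $p$ coordinates. So every monomial of every $\bar F_c$ has weight $\geq4$. A monomial of degree $\geq3$ has weight $\geq6$, and so does a quadratic monomial that involves one of the last $p$ coordinates.

For $c\in\Lambda'$, the terms of weight $<6$ of $\bar F_c$ therefore come only from the restriction of its quadratic part to $T$. This restriction does not involve $z_0$. By Lemma \ref{lem:lattice}(2), the parts of weight $<6$ of the $\bar F_c$, $c\in\Lambda'$, span a space of dimension $\leq h$. Hence the parts of weight $<6$ of all the $\bar F_c$ span a space of dimension $\leq h+p$.
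\smallskip

\noindent
\textbf{Step 3.} \emph{Counting jets.} Consider the $5$-jets $z(\epsilon)\bmod\epsilon^6$ such that $\ord_\epsilon z_i\geq\omega_i$, for all $i$. By Lemma \ref{lem:lattice}(1), they form an affine space of dimension
\[
\sum_i(6-\omega_i)\geq4+(7\ell-4h)+2p .
\]
By Step 2, $J_5(X)$ is cut out in this space by at most $2(h+p)$ equations, namely the coefficients of $\epsilon^4$ and $\epsilon^5$ in at most $h+p$ polynomials. The zero jet is a solution. Therefore,
\[
\dim J_5(X)\geq7\ell+4-6h .
\]
Now $6h<12\sqrt\ell+6\leq\ell/2+78$, and $6n=6\ell+6k+12$. So
\[
\dim J_5(X)-6n\geq\ell-6h-6k-8>\ell/2-6k-86\geq0 .
\]

Finally, by \cite{Mu2}, a subscheme $X$ of a smooth variety $M$ satisfies
\[
\lct(M,X)=\dim M-\max_j\frac{\dim J_j(X)}{j+1}.
\]
So the log canonical threshold of our affine neighbourhood in $\IA^m$ is less than its codimension. By inversion of adjunction \cite[Thm.\,4.10, Cor.\,5.4]{dFD}, this says that $X$ is not Mather--Jacobian log canonical. If $X$ is lci, it says that $X$ is not Du Bois, by Proposition \ref{prop:facts}(1).
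\end{proof}

\begin{remark}\label{rem:separately}
The equations $t_0a_j(x)+t_1b_j(y)=0$ define a complete intersection in $\IP^1\times\IP^{2\ell}$ which compactifies \eqref{eq:U}. The relative canonical model of a resolution of this variety exists by \cite{BCHM}, and is a compactification of $U$ with canonical singularities. By Theorem \ref{thm:jets}, the first compactification is not Du Bois, and the second is not lci.
\end{remark}

\end{document}
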